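\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\bad}{\mathbf{Bad}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vv}{\mathbf v}
\newcommand{\zz}{\mathbf z}
\newcommand{\dd}{\mathbf d}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{A note on badly approximable numbers\\ with different shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\footnotesize
The sets $\bad(\theta)$ of inhomogeneously badly approximable numbers are
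known to have large intersections. We consider two problems concerning how
much they can differ. Firstly, we determine all set-theoretic relations among
finitely many of them. If $\Theta$ is a finite and $\Phi$ a countable set of
shifts, then the numbers that are badly approximable for every shift in
$\Theta$ and for no shift in $\Phi$ form a set of full Hausdorff dimension,
unless an element of $\Theta$ is a positive multiple of an element of $\Phi$,
in which case there are no such numbers. This answers a question of Hatefi and
Simmons. Secondly, we prove a Jarn\'ik--Besicovitch theorem inside $\bad(0)$.
For every irrational $\vp$ and $1\le\tau<2$, the badly approximable $x$ with
$\|qx-\vp\|<q^{-\tau}$ infinitely often form a set of dimension $2/(\tau+1)$.
For Liouville $\vp$ the range extends to $\tau<3$, and here $3$ is best
possible. Both proofs construct continued fractions as paths in expander graphs.
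\end{abstract}

\section{Badly approximable for some shifts but not for others}

Let $\|\cdot\|$ denote the distance to the nearest integer and $\dim$ the
Hausdorff dimension. Given a shift $\theta\in\T:=\R/\Z$, put
$$
\bad(\theta):=\Big\{x\in\R:\ \inf_{q\in\N}\,q\,\|qx-\theta\|>0\Big\}.
$$
Thus $\bad:=\bad(0)$ consists of the irrationals with bounded partial
quotients, and $\dim\bad=1$ by a theorem of Jarn\'ik \cite{J}. Einsiedler and
Tseng \cite{ET} proved that each $\bad(\theta)$ is winning for Schmidt's game.
Hence any countable intersection of these sets has full dimension. A direct
Cantor set construction is given by Beresnevich and Velani \cite{BV}.

Differences of these sets are harder to handle. A difference is disjoint from a
winning set, and so cannot itself be winning. Moreover, some differences are
empty. Indeed, $jq\|jqx-j\vp\|\le j^2q\|qx-\vp\|$, and therefore
\begin{equation}\label{incl}
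\bad(j\vp)\subset\bad(\vp)\qquad\text{for all }j\in\N .
\end{equation}
Hatefi and Simmons \cite{HaS} introduced a new game in order to show that
$\bad(\theta)\setminus\bad$ has full dimension for $\theta\ne0$. In
\cite[Remark~1.2]{HaS} they ask about the reverse difference and, more
generally, pose the following problem.

\medskip
\textbf{Problem 1:} \textit{For which pairs $(\theta,\vp)$ does
$\bad(\theta)\setminus\bad(\vp)$ have full dimension?}
\medskip

\noindent We show that \eqref{incl} is the only obstruction, even when many
shifts are involved at once.

\begin{theorem}\label{t1}
Let $\Theta\subset\T$ be finite and $\Phi\subset\T$ be at most countable. If
$\theta=j\vp$ for some $\theta\in\Theta$, $\vp\in\Phi$ and $j\in\N$, then
$$
\bigcap_{\theta\in\Theta}\bad(\theta)\ \setminus\ \bigcup_{\vp\in\Phi}\bad(\vp)
$$
is empty. Otherwise, its intersection with any non-empty open interval has
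dimension $1$.
\end{theorem}

\begin{corollary}
We have $\dim\big(\bad(\theta)\setminus\bad(\vp)\big)=1$ if and only if
$\theta\notin\{\vp,2\vp,3\vp,\dots\}$. In particular,
$\dim\big(\bad\setminus\bad(\vp)\big)=1$ if and only if $\vp$ is irrational.
Also, $\bad(\theta)=\bad(\vp)$ if and only if $\theta=\vp$ or both shifts are
rational with the same reduced denominator.
\end{corollary}

\noindent{\em Remark 1.1.} In the opening definition of \cite{HaS} the variable
$q$ runs over all non-zero integers, which gives the set
$\bad(\theta)\cap\bad(-\theta)$. Theorem~\ref{t1} with
$\Theta=\{\theta,-\theta\}$ covers this convention too. The condition then
becomes $\theta\notin\{\pm\vp,\pm2\vp,\dots\}$.

\medskip
\noindent{\em Remark 1.2.} No independence or Diophantine condition is imposed
on the shifts. For instance, if $\theta$ is irrational, then there are numbers
that are badly approximable for $0$, $\theta$ and $3\theta$, but for neither
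$-\theta$ nor $2\theta$. Our proof does need $\Theta$ to be finite, and we do
not treat the higher dimensional question that is also raised in \cite{HaS}.

\medskip
\noindent{\em Remark 1.3.} A continued fraction moves one point of $\T^2$ for
each shift. We must bring the point belonging to $\vp$ close to the origin
while the other points stay away from it. Density theorems for semigroup orbits
on tori, such as \cite{GS}, give no control over the route taken. We instead
approximate all the shifts by fractions with a common denominator and find the
route in a finite expander graph. Expansion has been used in the study of
bounded partial quotients in connection with Zaremba's conjecture \cite{BK}.
The idea of joining two long continued fractions by a short middle part
supplied by expansion appears in \cite{MMS}.

\subsection{Proof of Theorem~\ref{t1}}

The first assertion follows from \eqref{incl}, so we assume that no element of
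$\Theta$ is a positive multiple of an element of $\Phi$. Put
$\Theta^*:=\Theta\setminus\{0\}$ and $k:=\max\{1,\#\Theta^*\}$.

We write $|\cdot|$ for the supremum norm on $\R^2$ and treat vectors as columns.
A {\em lift} of $\xi\in\T^2$ is a vector in $\R^2$ that reduces to $\xi$, and
$\|\xi\|$ is the least norm of a lift.

\subsubsection{Continued fractions and the torus}

A {\em word} is a finite, possibly empty, string $w=(a_1,\dots,a_l)$ of positive
integers. It is {\em even} if $l$ is even. With
$p_i/q_i=[0;a_1,\dots,a_i]$, put
$$
\gamma(w):=\begin{pmatrix}a_l&1\\1&0\end{pmatrix}\cdots
\begin{pmatrix}a_1&1\\1&0\end{pmatrix}
=\begin{pmatrix}q_l&p_l\\q_{l-1}&p_{l-1}\end{pmatrix}
=:\begin{pmatrix}q(w)&p(w)\\q'(w)&p'(w)\end{pmatrix}
$$
and $\vv(w):=\vv_l:=(q_l,q_{l-1})$. Let $I(w)$ be the interval of numbers in
$(0,1)$ whose expansion begins with $w$. We use the following standard facts.
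The length of $I(w)$ is at least $\frac12q(w)^{-2}$. We have
$\det\gamma(w)=(-1)^l$, and
$$
\vv(wu)=\gamma(u)\vv(w),\qquad q(w)q(u)\le q(wu)\le2q(w)q(u).
$$
Each of the maps $w\mapsto(q(w),q'(w))$ and $w\mapsto(q(w),p(w))$ is a bijection
from the non-empty even words to the coprime pairs $(r,r')$ with $r>r'\ge1$.
Finally, no entry of $\gamma(w)$ exceeds $q(w)$, so that
\begin{equation}\label{lip}
|\gamma(w)^{\pm1}\zz|\le2q(w)|\zz|
\qquad\text{and}\qquad
\|\gamma(w)^{\pm1}\xi\|\ge\frac{\|\xi\|}{2q(w)}\,.
\end{equation}

For an irrational $x=[0;a_1,a_2,\dots]$ put $D_l:=q_lx-p_l$ and
$\dd_l:=(D_l,D_{l-1})$. Recall that $|D_l|<1/q_{l+1}$.

\begin{lemma}\label{dict}
Let $\theta\in\R$ and $l\ge1$. For $(q,p)\in\Z^2$ put $e:=qx-p-\theta$ and
$\zz:=q\,\dd_l-e\,\vv_l$. Then $(q,p)\mapsto\zz=(z_1,z_2)$ is a bijection from
$\Z^2$ onto the set of lifts of $\theta\vv_l$, and
\begin{equation}\label{qe}
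q=(-1)^l(z_1q_{l-1}-z_2q_l),\qquad
|e|\le\frac{|z_1|}{q_l}+\frac{|z_2|}{q_{l+1}}\,.
\end{equation}
\end{lemma}

\begin{proof}
We have $\zz=\theta\vv_l+(pq_l-qp_l,\ pq_{l-1}-qp_{l-1})$, and the first claim
follows by unimodularity. Since $D_lq_{l-1}-D_{l-1}q_l=(-1)^l$, solving for $q$
and $e$ gives the formula for $q$ and $e=(-1)^l(z_1D_{l-1}-z_2D_l)$.
\end{proof}

We call $q$ the {\em denominator} of the lift $\zz$. It is a linear function of
$\zz$ that involves only $a_1,\dots,a_l$. The vectors $\dd_l$ and $\vv_l$ obey
the same recurrence. Hence the denominator does not change if we append a word
$u$ and replace $\zz$ by $\gamma(u)\zz$.

Fix $M\ge1$ and $0<c'<\frac12$. We say that an index $l\ge1$ is {\em safe} for
$\theta$ if one of the following holds:
\begin{itemize}
\item[(S1)] $\|q_{l-1}\theta\|\ge c'$;
\item[(S2)] $a_l\le M$ and $\|\theta\vv_l\|\ge c'$;
\item[(S3)] $a_l\le M$ and $\theta\vv_l$ has a lift of norm less than $\frac12$
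with negative denominator.
\end{itemize}

\begin{lemma}\label{safe}
If every index $l\ge1$ is safe for $\theta$, then $x\in\bad(\theta)$.
\end{lemma}

\begin{proof}
Suppose that $q\ge1$, $e=qx-p-\theta$ and $q|e|<c'^2/(4M+4)$. Let $l\ge1$ be the
least index with $q_l\ge2q/c'$, and let $\zz$ be the lift attached to $(q,p)$.
Then $|z_2|\le q/q_l+q_{l-1}|e|<c'$, so (S1) fails. If $a_l\le M$, then
$q_l<2(M+1)q/c'$, and so $|z_1|<c'$ as well. Thus (S2) fails. Moreover, $\zz$ is
then the only lift of norm less than $\frac12$, and its denominator is
positive. Thus (S3) fails too.
\end{proof}

We say that an integer vector $\vv$ is {\em $c$-good} if $\|\theta\vv\|\ge c$
for all $\theta\in\Theta^*$. A word $w$ is $c$-good if $\vv(w)$ is.

\subsubsection{Keeping away from the origin}

For a large integer $R$, let $\Sigma_R$ be the set of even words with
$q'(w)<R\le q(w)<2R$. We call its elements {\em blocks}. Counting coprime pairs
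gives $\#\Sigma_R\ge R^2/2$. No block is a proper prefix of another. Hence the
intervals $I(w)$, $w\in\Sigma_R$, do not overlap, and we may identify
$\Sigma_R^n$ with a set of words.

\begin{lemma}\label{avoid}
Fix one of the signs $\pm$.
\begin{itemize}
\item[\rm(a)] Let $\zz\in\R^2\setminus\{0\}$ and $K\ge1$. The proportion of
$w\in\Sigma_R$ with $|\gamma(w)^{\pm1}\zz|<K|\zz|$ is at most $12K/R$.
\item[\rm(b)] Let $\xi\in\T^2$ with $\|\xi\|\ge c$, and let $w$ be any word with
$4c\,q(w)\le1$. If $\|\gamma(w)^{\pm1}\xi\|<c$, then $\xi$ has a unique lift
$\zz$ with $|\zz|<\frac12$, and $|\gamma(w)^{\pm1}\zz|<|\zz|$.
\item[\rm(c)] If $\|\xi\|\ge c$ and $c\le1/(8R)$, then the proportion of
$w\in\Sigma_R$ with $\|\gamma(w)^{\pm1}\xi\|<c$ is at most $12/R$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The first coordinate of $\gamma(w)\zz$ is $q(w)z_1+p(w)z_2$, and the second
coordinate of $\gamma(w)^{-1}\zz$ is $-q'(w)z_1+q(w)z_2$. In either expression
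the two integers lie in $[1,2R)$ and determine $w$. Suppose that $|z_i|=|\zz|$.
Once the other coefficient is fixed, the coefficient of $z_i$ has at most
$2K+1$ possible values. Thus at most $6KR$ blocks occur.

(b) Take a lift of $\gamma(w)^{\pm1}\xi$ of norm less than $c$ and apply
$\gamma(w)^{\mp1}$. By \eqref{lip} we get a lift $\zz$ of $\xi$ with
$|\zz|<\frac12$. Two such lifts differ by an integer vector of norm less than
$1$, so they coincide. Finally, $|\zz|\ge c>|\gamma(w)^{\pm1}\zz|$.

(c) The lift in (b) does not depend on $w$, so we may apply (a) with $K=1$.
\end{proof}

The uniqueness in (b) is a form of the subtraction argument of \cite[\S3]{BV},
which shows that at most one shifted rational is dangerous at each step.

\subsubsection{Paths in a congruence graph}

Let $V_N$ be the set of $\vv=(v_1,v_2)\in(\Z/N\Z)^2$ with $\gcd(v_1,v_2,N)=1$,
equipped with the uniform probability measure. Put
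$U:=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$L:=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$.
Selberg's theorem \cite{Se} implies that the Cayley graphs of
$\mathrm{SL}_2(\Z/N\Z)$ with respect to $U$ and $L$ form an expander family; see
\cite[\S\S4.3--4.4]{Lu}. This group acts transitively on $V_N$. Hence there is
an absolute constant $\ve_0>0$ such that
\begin{equation}\label{selberg}
\max\big\{\|f\circ U-f\|_2,\ \|f\circ L-f\|_2\big\}\ge\ve_0\|f\|_2
\end{equation}
for all $N\ge2$ and all functions $f$ on $V_N$ of mean zero. This is the only
deep result that we need.

\begin{lemma}\label{connect}
There are constants $B,C\ge1$, depending only on $k$, with the following
property. Let $N\ge2$, $0<\beta<1$ and $0<c\le1/(4B)$. Define goodness on $V_N$
with respect to a set of at most $k$ shifts in $\frac1N\Z/\Z$. Let
$\cA,\cB\subset V_N$ be sets of $c$-good vectors, each with at least
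$\beta N^2$ elements. Then there are $\vv\in\cA$ and an even word $t$, with
letters at most $B$, such that
$$
\gamma(t)\vv\in\cB,\qquad q(t)\le(2/\beta)^C,
$$
and $\gamma(t')\vv$ is $c/(2B)$-good for every prefix $t'$ of $t$.
\end{lemma}

\begin{proof}
The words $(1,1)$, $(1,2)$ and $(2,1)$ have matrices $A_1=UL$, $A_2=U^2L$ and
$A_3=UL^2$. Note that $U=A_2A_1^{-1}$ and $L=A_1^{-1}A_3$. By \eqref{selberg},
every $f$ of mean zero satisfies $\|f\circ A_i-f\|_2\ge\frac12\ve_0\|f\|_2$ for
some $i$. By the parallelogram law, averaging over the identity and
$A_1,A_2,A_3$ therefore has norm at most an absolute constant $\lambda_0<1$ on
functions of mean zero. Let $\gamma_1$ be the product of $r$ independent uniform
choices among these four matrices, where $r$ is fixed with
$\lambda_0^r\le\frac18$. Let $K$ bound the operator norms of all possible
$\gamma_1^{\pm1}$.

Fix a large $R_0\ge24Kk$, and let $\gamma_2$ be the matrix of an independent
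uniform element of $\Sigma_{R_0}$. Then $\gamma:=\gamma_1\gamma_2$ is the matrix
of a random even word, which we call a {\em step}. Let $B$ be the largest value
of $q(\cdot)$ on steps. The operator $Pf(\vv):=\mathbb E\,f(\gamma\vv)$ has norm
at most $\frac18$ on functions of mean zero. Hence, for $S,S'\subset V_N$ of
measures $s,s'$,
\begin{equation}\label{mix}
\big|\langle1_S,P1_{S'}\rangle-ss'\big|\le\tfrac18\sqrt{ss'}\,.
\end{equation}

Let $\zz\ne0$. If $|\gamma\zz|<|\zz|$, then $|\gamma_2\zz|<K|\zz|$. If
$|\gamma^{-1}\zz|<|\zz|$, then $|\gamma_2^{-1}\zz'|<K|\zz'|$ with
$\zz'=\gamma_1^{-1}\zz$. By Lemma~\ref{avoid}(a), each of these events has
probability at most $1/(2k)$. Now let $\vv$ be $c$-good and apply
Lemma~\ref{avoid}(b) to each shift. It follows that $\gamma\vv$ is $c$-good with
probability at least $\frac12$, and that the same is true of $\gamma^{-1}\vv$.

Let $S$ be a non-empty set of $c$-good vectors, and let $S'$ be the set of
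$c$-good vectors that can be reached from $S$ in one step. By \eqref{mix},
$$
\tfrac12s\le\langle1_S,P1_{S'}\rangle\le ss'+\tfrac18\sqrt{ss'}\,,
\qquad\text{whence}\qquad s'\ge\min\{\tfrac14,4s\}.
$$
The same holds for backward steps. Put $m:=\lceil\log_4(1/\beta)\rceil$. The
vectors reached from $\cA$ in $m$ steps through $c$-good vectors form a set of
measure at least $\frac14$. So do the vectors from which $\cB$ is reached in
this way. By \eqref{mix}, some step leads from the first set to the second.

Let $t$ be the concatenation of the resulting $2m+1$ steps. Then
$q(t)\le(2B)^{2m+1}\le(2/\beta)^C$ with $C:=3\log_2(2B)$. The claim about
prefixes follows from \eqref{lip}.
\end{proof}

\subsubsection{Choosing the targets}

Fix $\vp\in\Phi$ and let $D$ be the subgroup of $\T$ generated by $\Theta$ and
$\vp$. A {\em target} is a homomorphism $g:D\to\T^2$ that is injective on the
torsion subgroup of $D$. We say that $\vv\in\Z^2$ is {\em $\delta$-close} to $g$
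if $\|\psi\vv-g(\psi)\|<\delta$ for all $\psi\in\Theta\cup\{\vp\}$.

\begin{lemma}\label{dense}
Let $g$ be a target and $\delta>0$. There is $\beta>0$ such that, for all large
$N$, at least $\beta N^2$ coprime pairs $\vv\in[1,N]^2$ are $\delta$-close to
$g$.
\end{lemma}

\begin{proof}
Write $D=(\frac1d\Z/\Z)\oplus\Z\alpha_1\oplus\dots\oplus\Z\alpha_r$, where
$1,\alpha_1,\dots,\alpha_r$ are linearly independent over $\Q$. Then
$g(1/d)=\vv^0/d$ for some $\vv^0$ that is primitive modulo $d$. It suffices to
have $\vv\equiv\vv^0\pmod d$ and $\|\alpha_i\vv-g(\alpha_i)\|<\delta'$ for all
$i$, where $\delta'>0$ is small.

Given $y$, consider the pairs $\vv\equiv\vv^0\pmod d$ whose coordinates have no
common prime factor up to $y$. They form a union of residue classes of density
at least $1/(2d^2)$. By Weyl's theorem, applied in each class, those that also
satisfy the $r$ inequalities have density at least $\delta'^{2r}/(2d^2)$. At
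most $N^2/y$ pairs in $[1,N]^2$ have a common prime factor greater than $y$. It
remains to take $y$ large.
\end{proof}

\begin{lemma}\label{hom}
There is $c_1>0$, depending only on $k$, such that the following hold.
\begin{itemize}
\item[\rm(a)] If $\vp$ is irrational, then there is a target $g$ with $g(\vp)=0$
and $\|g(\theta)\|\ge c_1$ for all $\theta\in\Theta\setminus\Z\vp$.
\item[\rm(b)] If $\vp$ is rational, then there is a target $g=(g_1,g_2)$ with
$g_1(\vp)=0$ and $\|g_1(\theta)\|\ge c_1$ for all $\theta\in\Theta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $i=2$ in case (a) and $i=1$ in case (b). In case (b) every element of
$\Z\vp$ is a positive multiple of $\vp$, so $\Theta\cap\Z\vp=\emptyset$.

The torsion subgroup of $\T/\Z\vp$ is $(\Q+\Q\vp)/(\Z+\Z\vp)\cong(\Q/\Z)^i$.
Hence $D/\Z\vp=F\oplus\Z^r$, where $F$ embeds in $(\frac1d\Z/\Z)^i$ for some
$d$. Define a random homomorphism $\chi:D/\Z\vp\to\T^i$ as follows. On $F$,
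compose the embedding with a uniform element of $\mathrm{GL}_i(\Z/d\Z)$. Send
the free generators to independent uniform points.

The image of a non-zero element is then uniformly distributed either on $\T^i$
or on the points of some exact order $\nu\ge2$. The latter measures have no atom
at the origin, and they converge to Haar measure as $\nu\to\infty$. So there is
$c_1=c_1(k)>0$ such that all of these measures give mass less than $1/k$ to the
ball of radius $c_1$ about the origin. Thus some $\chi$ satisfies
$\|\chi(\theta)\|\ge c_1$ for all $\theta\in\Theta\setminus\Z\vp$.

In case (a) take $g=\chi$. This is a target because $\Z\vp$ is torsion-free and
$\chi$ is injective on $F$. In case (b) take $g_1=\chi$ and let $g_2$ be the
inclusion of $D$ in $\T$.
\end{proof}

Let $J\ge1$ be an upper bound for the ratios $j/j'$, where $j,j'\in\N$ and
$-j\vp,-j'\vp\in\Theta$ for some irrational $\vp$. Such a bound exists, because
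the ratio is determined by the two elements of $\Theta$. From now on we assume
that
\begin{equation}\label{const}
R\ge48k,\qquad
c\le\min\Big\{\frac{c_1}4,\frac1{256R^2J},\frac1{4B}\Big\},\qquad
c'\le\frac{c}{8BR},\qquad M\ge\max\{2R,B\}.
\end{equation}
The point of the next lemma is that $c$, $c'$ and $M$ do not depend on $\vp$ or
$\ve$.

\begin{lemma}\label{hit}
For any $\vp\in\Phi$ and $\ve>0$ there are a target $g$, a number
$\delta\in(0,c]$ and an even word $u$ with the following properties. We have
$\|g(\theta)\|\ge2c$ for all $\theta\in\Theta^*$. If $\vp$ is irrational, the
letters of $u$ are at most $M$. Finally, if $W$ is a non-empty even word and
$\vv(W)$ is $\delta$-close to $g$, then
\begin{itemize}
\item[\rm(i)] $Wu$ is $c$-good;
\item[\rm(ii)] every index of $Wu$ beyond $W$ is safe for every
$\theta\in\Theta^*$;
\item[\rm(iii)] every irrational $x\in I(Wu)$ satisfies $q\|qx-\vp\|<\ve$ for
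some $q\in\N$.
\end{itemize}
\end{lemma}

\begin{proof}
{\em The rational case.} Take $g$ from Lemma~\ref{hom}(b) and let $u:=(a,1)$
with $a>1/\ve$. Let $l$ be the length of $W$. If $\delta$ is small, then
$q_l\vp=0$ in $\T$ and $\|q_l\theta\|\ge c_1/2$ for all $\theta\in\Theta$. Thus
the index $l+1$ satisfies (S1). Also
$\|\theta\vv_{l+2}\|\ge\frac12\|\theta\vv_{l+1}\|\ge c_1/4$ by \eqref{lip}. This
gives (i) and (ii). The point $\vp\vv_l$ has a lift $(0,z_2)$ with
$-1\le z_2<0$. By \eqref{qe} we get $1\le q\le q_l$ and $|e|\le1/(aq_l)$, which
gives (iii).

{\em The irrational case.} Put $\Theta_2:=\Theta\cap\{-\vp,-2\vp,\dots\}$ and
$\Theta_1:=\Theta\setminus\Z\vp$. By our standing assumption,
$\Theta^*=\Theta_1\cup\Theta_2$. Let $j_0$ be the least $j$ with
$-j\vp\in\Theta_2$, or $j_0:=1$ if $\Theta_2$ is empty. Take $g_0$ from
Lemma~\ref{hom}(a) and a homomorphism $h:D\to\R$ with $h(\vp)=1$. Define the
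target
$$
g^*(\psi):=g_0(\psi)+h(\psi)\zz,\qquad \zz:=(\zeta,-\zeta).
$$
Here $\zeta>0$ is so small that $16\zeta^2<\ve$, $j_0\zeta<2c$ and
$\|g^*(\theta)\|\ge2c$ for $\theta\in\Theta_1$.

We now apply the matrices of blocks, one at a time, to $\zz$ and to the points
$g^*(\theta)$ with $\theta\in\Theta_1$. Each block is chosen so that these points
keep norm at least $2c$, while the current image of $\zz$ at least doubles in
norm. This is possible, since Lemma~\ref{avoid} excludes a proportion of at most
$(12k+24)/R<1$ of the blocks. We stop as soon as the image of $\zz$ has norm at
least $2c/j_0$. That norm is then at most $8Rc/j_0$. Let $u_+$ be the word
obtained. The same procedure with inverse matrices, each new block being placed
in front, gives a word $u_-$. Put
$$
u:=u_-u_+\qquad\text{and}\qquad g:=\gamma(u_-)^{-1}g^* .
$$

For a prefix $u'$ of $u$, let $\zz(u'):=\gamma(u')\gamma(u_-)^{-1}\zz$. If
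$\theta=-j\vp\in\Theta_2$, then $-j\zz(u')$ is a lift of $\gamma(u')g(\theta)$.
By \eqref{lip} its norm is at most $32R^2Jc\le\frac18$. Its norm is at least
$2c$ when $u'$ is empty and when $u'=u$. Hence $\|g(\theta)\|\ge2c$ and
$\|\gamma(u)g(\theta)\|\ge2c$ for all $\theta\in\Theta^*$.

Now let $\delta$ be small in terms of $u$, $\zeta$, $c$, $\vp$ and $\Theta$.
Then (i) holds. For $\theta\in\Theta_1$ we have $\|\theta\vv(Wu')\|\ge c$
whenever $u'$ consists of whole blocks. By \eqref{lip}, all the new indices then
satisfy (S2) for such $\theta$.

Next, $\vp\vv(W)$ has a lift $\tilde\zz$ within $\delta$ of
$\gamma(u_-)^{-1}\zz$. Let $q$ be its denominator. The word $Wu_-$ is even, and
$\gamma(u_-)\tilde\zz$ lies within $\zeta/2$ of $(\zeta,-\zeta)$. So \eqref{qe}
gives $q>0$ and $q\|qx-\vp\|\le16\zeta^2$, which is (iii). Finally, let
$\theta=-j\vp\in\Theta_2$. For every prefix $u'$, the vector
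$-j\gamma(u')\tilde\zz$ is a lift of $\theta\vv(Wu')$ of norm less than
$\frac12$, and its denominator is $-jq<0$. Thus (S3) holds, and (ii) follows.
\end{proof}

\subsubsection{A Cantor set construction}

Put $b:=\lfloor R^2/8\rfloor$ and define $\eta>0$ by $b=(4R)^{2-\eta}$. Note that
$\eta\to0$ as $R\to\infty$. Order the blocks $w$ according to the position of
$I(w)$ on the line. A {\em tree of depth $n$} is a set of $b^n$ words in
$\Sigma_R^n$, obtained by continuing each chosen string of fewer than $n$ blocks
by exactly $b$ blocks, no two of which are neighbours in this order. Any subset
of $\Sigma_R$ with at least half of the blocks contains $b$ such blocks.

\begin{lemma}\label{cantor}
Let $\kappa\ge0$ and $0<s<(1-\eta/2)/(1+\kappa)$. There is $n_0$ with the
following property. Let $\cF_0$ consist of a single word. Let $\cF_{i+1}$ be
obtained from $\cF_i$ by replacing each $w\in\cF_i$ by words $w\,y\,t_y$. Here
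$y$ runs over at least half of the elements of a tree of depth $n=n(w)\ge n_0$,
and $q(t_y)\le(4R)^{\kappa n}$. Let $\mathbf K$ be the set of numbers whose
expansion begins with a word of $\cF_i$ for every $i$. Then
$\dim\mathbf K\ge s$.
\end{lemma}

\begin{proof}
Define a probability measure $\mu$ on $\mathbf K$ by dividing the mass of each
$w\in\cF_i$ equally among the words that replace it. On passing from $w$ to
$wyt_y$, the quantity $\mu(I(\cdot))\,q(\cdot)^{2s}$ is multiplied by at most
$$
2b^{-n}\big(2(4R)^{(1+\kappa)n}\big)^{2s},
$$
and this is at most $1$ if $n_0$ is large. So $\mu(I(w))\le C_0q(w)^{-2s}$ for
all $w\in\bigcup_i\cF_i$, with a constant $C_0$. In particular, $\mu$ has no
atoms.

Call $w'$ a {\em node} if it consists of some $w\in\cF_i$ followed by the first
$r<n(w)$ blocks of one of the words $y$. Since $(4R)^{2s}\le b$, we have
$$
\mu(I(w'))\le2b^{-r}\mu(I(w))\le2C_0\,q(w')^{-2s}.
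$$
Let $E$ be an interval containing at least two points of $\mathbf K$, and let
$w'$ be the longest node common to all points of $E\cap\mathbf K$. Two of these
points continue $w'$ with different blocks. These blocks are not neighbours, so
$E$ contains the interior of $I(w'w'')$ for some block $w''$. Hence the length
of $E$ satisfies $|E|\ge\frac12(4Rq(w'))^{-2}$, and
$\mu(E)\le\mu(I(w'))\le2C_0(32R^2|E|)^s$. The mass distribution principle
completes the proof.
\end{proof}

\subsubsection{Completing the proof}

The sets in Theorem~\ref{t1} are invariant under integer translation. So it
suffices to work inside $I(w_0)$, for an arbitrary non-empty even word $w_0$.
Take $R$ so large that
\begin{equation}\label{eta}
3C\eta<\frac1{k+1}\,.
\end{equation}
This is possible because $C$ does not depend on $R$. Since $q_l$ and $q_{l-1}$
are coprime, $\theta\vv_l\ne0$ for $\theta\in\Theta^*$. We can therefore choose
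$c$, $c'$ and $M$ subject to \eqref{const} so that $w_0$ is $c$-good and all of
its indices satisfy (S2).

Let $(\vp_i)_{i\ge0}$ be a sequence in $\Phi$ in which every element occurs
infinitely often. Starting from $\cF_0:=\{w_0\}$, we construct families $\cF_i$
as in Lemma~\ref{cantor}, with $\kappa:=4C\eta$. They will consist of $c$-good
even words whose indices are all safe for every $\theta\in\Theta^*$. (If $\Phi$
is empty, use the trees below and let each $t_y$ be empty.)

Let $w\in\cF_i$. Take $g$, $\delta$ and $u$ from Lemma~\ref{hit} with
$\vp=\vp_i$ and $\ve=1/(i+1)$. By Dirichlet's theorem, there are arbitrarily
large $N$ such that every $\psi\in\Theta^*\cup\{\vp\}$ has an approximation
$\psi'\in\frac1N\Z/\Z$ with
\begin{equation}\label{dir}
\|\psi-\psi'\|\le N^{-1-1/(k+1)}.
\end{equation}
We take such an $N$, large in terms of everything chosen so far. Let $n$ be the
largest integer with $q(w)(4R)^n\le N$. By Lemma~\ref{avoid}(c), at least half
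of the blocks extend a given $c$-good word to a $c$-good word. So there is a
tree $Y$ of depth $n$ such that $wy'$ is $c$-good for every initial string of
blocks $y'$ of every $y\in Y$.

Call $y\in Y$ {\em completable} if there is an even word $t$, with letters at
most $B$ and $q(t)\le N^{3C\eta}$, such that
\begin{itemize}
\item $wyt'$ is $c'$-good for every prefix $t'$ of $t$, and
\item $\vv(wyt)$ is $\delta$-close to $g$.
\end{itemize}
We claim that at least half of the elements of $Y$ are completable.

Suppose not. Let $\cA\subset V_N$ consist of the residues of $\vv(wy)$ for the
words $y$ that are not completable. These vectors are distinct coprime pairs in
$[1,N]^2$, and so
$$
\#\cA\ge\tfrac12(4R)^{(2-\eta)n}\ge N^{2-2\eta}.
$$
Let $\cB$ consist of the residues of the coprime pairs in $[1,N]^2$ that are
$\delta/2$-close to $g$. By Lemma~\ref{dense}, $\#\cB\ge N^{2-2\eta}$. All the
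integer pairs used to define $\cA$ and $\cB$ are $c$-good.

By \eqref{eta} and \eqref{dir},
\begin{equation}\label{err}
\|\psi\vv-\psi'\vv\|\to0\quad\text{as }N\to\infty,\quad
\text{uniformly for }|\vv|\le2N^{1+3C\eta}.
\end{equation}
In particular, the elements of $\cA$ and $\cB$ are $c/2$-good for the shifts
$\theta'$, $\theta\in\Theta^*$. We apply Lemma~\ref{connect} to these shifts,
with $c/2$ in place of $c$ and $\beta=N^{-2\eta}$. We obtain a word $y$ that is
not completable and an even word $t$, with letters at most $B$ and
$q(t)\le(2N^{2\eta})^C\le N^{3C\eta}$, such that $\vv(wyt)$ reduces to an
element of $\cB$. For every prefix $t'$, the vector $\vv(wyt')$ is $c/(4B)$-good
for the shifts $\theta'$ and has norm at most $2N^{1+3C\eta}$. By \eqref{err} it
is $c'$-good for the original shifts. Since $\psi'\vv$ depends only on $\vv$
modulo $N$, \eqref{err} also shows that $\vv(wyt)$ is $\delta$-close to $g$.
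Thus $y$ is completable after all, and the claim follows.

We replace $w$ by the words $wyt_y$, where $y$ is completable and $t_y:=tu$. For
large $N$ we have $n\ge n_0$ and
$q(t_y)\le2q(u)N^{3C\eta}\le(4R)^{\kappa n}$. The new words are even, and they
are $c$-good by Lemma~\ref{hit}(i). The indices in $y$ satisfy (S2) by
\eqref{lip}, those in $t$ satisfy (S2) by construction, and those in $u$ are
safe by Lemma~\ref{hit}(ii). This completes the inductive step.

Let $x\in\mathbf K$. By Lemma~\ref{safe}, $x\in\bad(\theta)$ for every
$\theta\in\Theta^*$. If $0\in\Theta$, then $\Phi$ has no rational element. In
that case all partial quotients of $x$ are at most $M$, and so $x\in\bad$. By
Lemma~\ref{hit}(iii), $x\notin\bad(\vp)$ for every $\vp\in\Phi$. By
Lemma~\ref{cantor}, the set in Theorem~\ref{t1} therefore meets $I(w_0)$ in a set
of dimension at least $(1-\eta/2)/(1+4C\eta)$. Letting $R\to\infty$ proves the
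theorem. \hfill$\square$

\section{Well approximable points inside $\bad$}

It is natural to ask by how much a number can fail to be badly approximable for
one shift while remaining so for another. For $\tau\ge1$, put
$$
\cS(\tau;\vp):=\big\{x\in\R:\ \|qx-\vp\|<q^{-\tau}
\text{ for infinitely many }q\in\N\big\}.
$$
The inhomogeneous Jarn\'ik--Besicovitch theorem \cite{Le} states that
$\dim\cS(\tau;\vp)=2/(\tau+1)$. Hussain and Simmons \cite{HuS} recently
strengthened the result of \cite{HaS} by showing that
$$
\dim\big(\cS(\tau;0)\cap\bad(\theta)\big)=\frac2{\tau+1}
\qquad\text{for all }\theta\ne0 .
$$
There the good approximations come from large partial quotients. This source is
lost when the two shifts exchange roles.

\medskip
\textbf{Problem 2:} \textit{Determine the dimension of $\cS(\tau;\vp)\cap\bad$.}
\medskip

\noindent If $\vp$ is rational and $\tau>1$, then the set is empty by
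\eqref{incl}. For irrational $\vp$, let $\omega(\vp)\in[1,\infty]$ be the
supremum of all $\omega$ such that $\|N\vp\|<N^{-\omega}$ for infinitely many
$N\in\N$.

\begin{theorem}\label{t2}
Let $\vp$ be irrational and $1\le\tau<\min\{1+\omega(\vp),\,3\}$. Then
$$
\dim\big(\cS(\tau;\vp)\cap\bad\big)=\frac2{\tau+1}\,.
$$
On the other hand, there are Liouville numbers $\vp$ such that
$\cS(\tau;\vp)\cap\bad$ is empty for every $\tau>3$.
\end{theorem}

\noindent{\em Remark 2.1.} The formula thus holds for every irrational shift when
$\tau<2$, and the number $3$ in the statement cannot be increased. Unlike
Problem~1, Problem~2 is not completely solved here. For example, we do not know
whether the formula holds for $\tau\ge2$ when $\vp$ is badly approximable.

\subsection{Proof of Theorem~\ref{t2}}

The upper bound is inherited from $\cS(\tau;\vp)$.

\subsubsection{Proof: the lower bound}

Fix $\omega$ and $\sigma$ with
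$$
\tau-1<2\sigma<\omega<\min\{\omega(\vp),2\}.
$$
Regard $\vp$ as a real number. There are reduced fractions $a/N$, with $N$
arbitrarily large, such that $|\vp-a/N|<N^{-1-\omega}$. Take $B$ and $C$ from
Lemma~\ref{connect} with $k=1$. We shall apply that lemma with the empty set of
shifts, so that every vector is good. Put $\rho:=4C\eta$, and take $R$ so large
that
\begin{equation}\label{rho}
2\sigma+\rho<\omega\qquad\text{and}\qquad1+2\sigma-\rho>\tau(1+\rho).
\end{equation}
These inequalities imply that $\rho<\sigma<1-2\eta$.

We construct families $\cF_i$ of even words as in Lemma~\ref{cantor}, with
$\kappa:=\sigma+2\rho$. Let $w\in\cF_i$. Choose $a/N$ as above with $N>i$ large,
and let $n$ be the largest integer with $q(w)(4R)^n\le N$. Let $Y$ be any tree
of depth $n$. Since $R\ge(4R)^{1-\eta}$, every $y\in Y$ satisfies
\begin{equation}\label{size}
N^{1-2\eta}\le R^n\le q(y)\le N .
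\end{equation}
Let $\bar a$ be the inverse of $a$ modulo $N$, and put
$$
\cB:=\big\{\bar a\,\big(p(u),-q(u)\big)\bmod N:\ u\in Y\big\}\subset V_N .
$$
Then $\#\cB=b^n\ge N^{2-2\eta}$.

For at least half of the words $y\in Y$ there is an even word $t$, with letters
at most $B$ and $q(t)\le N^{3C\eta}$, such that $\vv(wyt)$ reduces to an element
of $\cB$. Indeed, otherwise the vectors $\vv(wy)$ of the remaining words would
give at least $N^{2-2\eta}$ elements of $V_N$, and Lemma~\ref{connect} would
provide such a $t$ for one of them.

Fix such $y$ and $t$, and let $u\in Y$ give the element of $\cB$ in question.
Write $u=u'u''$, where $u'$ is the shortest initial string of blocks with
$q(u')\ge N^\sigma$. It exists by \eqref{size}, and $q(u')\le4RN^\sigma$. Put
$t_y:=tu'$ and $W:=wyt_y$. The words $W$ replace $w$ in $\cF_{i+1}$. For large
$N$ we have $q(t_y)\le(4R)^{\kappa n}$ and
\begin{equation}\label{Q}
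N^{1+\sigma-\rho}\le q(W)\le N^{1+\sigma+\rho}.
\end{equation}

We now show that the points of $I(W)$ have a good approximation with shift $\vp$.
For every even word $v$ we have $\gamma(v)(p(v),-q(v))=(0,-1)$. Applying this to
$u$ and $u''$ gives
$$
\gamma(u')\big(p(u),-q(u)\big)=\big(p(u''),-q(u'')\big).
$$
Hence $a\,\vv(W)\equiv(p(u''),-q(u''))\pmod N$, and so
$$
\zz:=\frac1N\big(p(u''),-q(u'')\big)+\Big(\vp-\frac aN\Big)\vv(W)
$$
is a lift of $\vp\,\vv(W)$. Since $q(u')q(u'')\le N$, the first term has norm at
most $N^{-\sigma}$. By \eqref{rho} and \eqref{Q}, so does the second.

The second term contributes nothing to the formula \eqref{qe} for the
denominator $q$ of $\zz$. Therefore
$$
q=\frac{p(u'')\,q'(W)+q(u'')\,q(W)}N\ \ge\ N^{\sigma-\rho}.
$$
Moreover, \eqref{qe} and \eqref{Q} show that, for every irrational $x\in I(W)$,
$$
q\le2|\zz|\,q(W)\le4N^{1+\rho}
\qquad\text{and}\qquad
\|qx-\vp\|\le\frac{2|\zz|}{q(W)}\le4N^{-1-2\sigma+\rho}.
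$$
By \eqref{rho}, it follows that $\|qx-\vp\|<q^{-\tau}$ when $N$ is large.

These values of $q$ tend to infinity with $i$, and all the partial quotients used
are bounded. Hence $\mathbf K\subset\cS(\tau;\vp)\cap\bad$. By
Lemma~\ref{cantor},
$$
\dim\big(\cS(\tau;\vp)\cap\bad\big)\ge\frac{1-\eta/2}{1+\sigma+2\rho}\,.
$$
Letting $R\to\infty$ and then $\sigma\to(\tau-1)/2$ gives the required bound.

\subsubsection{Proof: the bound $3$ is best possible}

Choose $\vp$ so that the denominators $N_j$ of its convergents satisfy
$\log N_{j+1}/\log N_j\to\infty$. Then $\vp$ is a Liouville number. Let $\tau>3$
and $x\in\cS(\tau;\vp)$, and fix $\ve>0$ with $3+2\ve<\tau$. Given a large $q$
with $\|qx-\vp\|<q^{-\tau}$, choose $j$ such that
$N_j\le q^{1+\ve}<N_{j+1}$. Then
$$
qN_j\,\|qN_jx\|\le qN_j\Big(N_jq^{-\tau}+\frac1{N_{j+1}}\Big)
\le q^{3+2\ve-\tau}+N_j\,N_{j+1}^{-\ve/(1+\ve)}.
$$
The right-hand side tends to zero as $q\to\infty$. Thus $x\notin\bad$, and the
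proof of Theorem~\ref{t2} is complete. \hfill$\square$

\end{document}
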